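\documentclass[prd,aps,nofootinbib,preprint,eqsecnum]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title{A symmetric and conserved gravitational energy-momentum tensor
built from the tetrad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a gravitational energy-momentum tensor of general relativity that
is symmetric, generally covariant, and quadratic in the first derivatives of the
tetrad. Together with matter it obeys an exact conservation law in a special
class of local Lorentz frames, and we prove that such frames exist near any
Cauchy surface. Its total charge is the ADM four-momentum. On a maximal initial
slice with Nester's triad, its energy density dominates its momentum density.
Some restriction of the frame is necessary: a local tensor of any differential
order that is symmetric and conserved in all frames assigns no mass to weak
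sources and no mean energy to weak waves. If locality is given up instead, a
symmetric conserved tensor exists in every frame on the whole of a globally
hyperbolic space-time. A plane wave and the
Friedmann--Lema\^{\i}tre--Robertson--Walker universe are treated as examples.
\end{abstract}

\maketitle

\def\thesection{\Roman{section}}
\def\theequation{\Roman{section}.\arabic{equation}}

\section{Introduction}

Where the energy of a gravitational field resides is one of the oldest questions
of general relativity \cite{Szabados}. No suitable tensor can be built locally
from the metric alone \cite{Curiel,HBL}, so every proposal for a gravitational
energy-momentum tensor (GEMT) uses some further structure. The Landau--Lifshitz
expression is symmetric and conserved, but it needs preferred coordinates or a
flat background metric \cite{LL,BG}. The tetrad current of M{\o}ller and of
teleparallel gravity is generally covariant and conserved \cite{Moller,AGP}, but
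it is not symmetric \cite{Itin,Maluf}.

Shimizu \cite{Shimizu} proposed a tetrad GEMT with all three properties. Its
symmetry, however, rests on a relation that fails for general tetrads, as we show
below. Hermida de La Rica \cite{Hermida} suggested imposing the symmetry of the
teleparallel current as a condition on the tetrad, and supported this by a count
of equations and by cosmological examples. To our knowledge, no tetrad GEMT has
been shown to be both symmetric and conserved in a general space-time.

In this paper we construct such a tensor. The essential step is to modify
M{\o}ller's superpotential by a scalar weight and an axial term. The
antisymmetric part of the current then reduces to a gauge condition that can be
solved by a wave equation. We also determine what is possible without a gauge
condition. Of locality, symmetry, and freedom in the choice of frame, a conserved
tetrad GEMT with a correct weak-field limit can have any two, but not all three.

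The paper is arranged in the following way. In Section II, we derive the GEMT and
prove that the required frames exist (Theorem 1). We then show that no local
expression works in all frames (Theorem 2), and that a nonlocal one does
(Theorem 3).

In Section III, we obtain the ADM four-momentum and a positivity property. We
also calculate the GEMT of an exact plane wave and of the
Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) universe.

Section IV contains a comparison with earlier work and the limitations of the
results.

\section{Symmetric gravitational energy-momentum tensor in general relativity}

The signature is $(-+++)$, all fields are smooth, and the field equation is
$G_{ab}=8\pi T_{ab}$. Greek indices refer to world coordinates and Latin indices
to an orthonormal tetrad $e_a$. The indices $i,j,k$ run from 1 to 3. We write
$\partial_a=e_a^\mu\partial_\mu$ and define
\begin{equation}
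\omega_{cab}=g(e_a,\nabla_{e_c}e_b)=-\omega_{cba},\qquad
v_b=\omega^a{}_{ab}=\nabla_\mu e_b^\mu,\qquad
A_{abc}=\omega_{[abc]} .
\end{equation}
Thus $v$ and $A$ are, up to factors, the vector and axial parts of the
teleparallel torsion. We regard them as a one-form and a three-form on
space-time, and $\nabla_av_b$ and $\nabla^cA_{abc}$ denote tetrad components of
their Levi-Civita derivatives. For example,
$\nabla_av_b=\partial_av_b+\omega_{abc}v^c$. We shall often use the cyclic
identity and its consequence for an antisymmetric $Y^{cd}$,
\begin{equation}
\omega_{abc}+\omega_{bca}+\omega_{cab}=3A_{abc},\qquad
Y^{cd}\omega_{cdb}=Y^{cd}\omega_{dbc}
=\tfrac12Y^{cd}(3A_{bcd}-\omega_{bcd}).
\label{cyc}
\end{equation}

As in Ref.~\cite{Shimizu}, a tensor $\tau_{ab}$ is called \emph{conserved} if the
four vector fields labelled by its first index have no divergence,
\begin{equation}
\nabla_\mu\bigl(\tau_a{}^b\,e_b^\mu\bigr)=0 .
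\label{cons}
\end{equation}
This is a generally covariant equation, and it gives integral conservation laws.
Any superpotential $X_{abc}=-X_{acb}$ produces a conserved tensor,
\begin{align}
(\Div X)_{ab}&\equiv e_{b\mu}\nabla_\nu\bigl(X_a{}^{cd}e_c^\mu e_d^\nu\bigr)
\nonumber\\
&=\partial^cX_{abc}+X_{abc}v^c+\tfrac12X_a{}^{cd}(3A_{bcd}-\omega_{bcd}),
\label{div}
\end{align}
because the double divergence of a bivector vanishes. For a function $f$ we have
$(\Div fX)_{ab}=f(\Div X)_{ab}+X_{abc}\partial^cf$.

The Riemann tensor is
\begin{equation}
R_{abcd}=\partial_c\omega_{dab}-\partial_d\omega_{cab}
+\omega_{cap}\omega_d{}^p{}_b-\omega_{dap}\omega_c{}^p{}_b
-(\omega_c{}^p{}_d-\omega_d{}^p{}_c)\omega_{pab},
\end{equation}
and its contractions are
\begin{align}
R_{ab}&=-\partial^c\omega_{abc}-\nabla_av_b-\omega^{cd}{}_a\omega_{dcb},
\label{Ric}\\
R&=-2\nabla^cv_c+v^cv_c-\omega^{cdp}\omega_{dcp}.
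\label{Scal}
\end{align}

We consider the three superpotentials $\omega_{abc}$, $A_{abc}$, and
$V_{abc}=\eta_{ab}v_c-\eta_{ac}v_b$. Their divergences are
\begin{align}
(\Div\omega)_{ab}&=-R_{ab}-\nabla_av_b+\omega_{abc}v^c
-\omega^{cd}{}_a\omega_{dcb}
+\tfrac12\omega_a{}^{cd}(3A_{bcd}-\omega_{bcd}),
\label{dw}\\
(\Div A)_{ab}&=\nabla^cA_{abc}+\tfrac12(3A_{acd}-\omega_{acd})A_b{}^{cd},
\label{dA}\\
(\Div V)_{ab}&=\eta_{ab}\nabla^cv_c-\nabla_av_b-v_av_b-\omega_{cab}v^c .
\label{dV}
\end{align}
The first follows from Eqs.~(\ref{div}) and (\ref{Ric}). The other two follow
from the Leibniz rule applied to $e_a^\lambda A_\lambda{}^{\mu\nu}$ and to
$e_a^\mu v^\nu-e_a^\nu v^\mu$, together with Eq.~(\ref{cyc}).

The total tensor of Ref.~\cite{Shimizu}, before symmetrization, is
$-\Div\omega/8\pi$ in this notation. Its antisymmetric part is removed there by
the relation $\nabla_\mu c^{\mu ab}=0$, where
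$c_{abc}=\omega_{cba}-\omega_{bca}$. This relation is not an identity. In
Minkowski space, rotate the Cartesian vectors $\partial_x,\partial_y$ by the
angle $\theta=x^2$. The only independent coefficients are
$\omega_{c21}=\partial_c\theta$, and at $x=0$ we find
\begin{equation}
\nabla_\mu c^\mu{}_{12}=-2,\qquad
(\Div\omega)_{12}=2,\qquad(\Div\omega)_{21}=0 .
\label{counter}
\end{equation}

We start instead from M{\o}ller's superpotential $U=V-\omega$. Subtracting
Eq.~(\ref{dw}) from Eq.~(\ref{dV}), and using Eq.~(\ref{Scal}) and
$\omega_{cab}+\omega_{abc}=3A_{abc}+\omega_{bac}$, we obtain
\begin{align}
(\Div U)_{ab}={}&G_{ab}+\omega^{cd}{}_a\omega_{dcb}
+\tfrac12\omega_a{}^{cd}\omega_{bcd}-v_av_b
-\tfrac12\eta_{ab}\bigl(\omega^{cdp}\omega_{dcp}-v^cv_c\bigr)\nonumber\\
&-\omega_{bac}v^c-3A_{abc}v^c-\tfrac32\omega_a{}^{cd}A_{bcd}.
\label{dU}
\end{align}
Only the second line is not symmetric. By Eq.~(\ref{dA}), its last term is
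cancelled if we replace $U$ by
\begin{equation}
S_{abc}=U_{abc}-3A_{abc}
=\eta_{ab}v_c-\eta_{ac}v_b-\omega_{abc}-3A_{abc}.
\end{equation}
Its first term becomes symmetric if we add
\begin{equation}
S_{abc}v^c=\eta_{ab}v^cv_c-v_av_b-\omega_{abc}v^c-3A_{abc}v^c .
\end{equation}
Collecting the terms, we arrive at an identity valid for every tetrad,
\begin{equation}
(\Div S)_{ab}+S_{abc}v^c=G_{ab}+8\pi t_{ab}-3F_{ab}.
\label{master}
\end{equation}
Here $F_{ab}=\nabla^cA_{abc}+2A_{abc}v^c$ is antisymmetric, and
\begin{align}
8\pi t_{ab}={}&\omega^{cd}{}_a\omega_{dcb}
+\tfrac12\omega_a{}^{cd}\omega_{bcd}
-2\omega_{(ab)c}v^c-2v_av_b-\tfrac92A_a{}^{cd}A_{bcd}\nonumber\\
&-\tfrac12\eta_{ab}\bigl(\omega^{cdp}\omega_{dcp}-3v^cv_c\bigr).
\label{GEMT}
\end{align}
This is our GEMT. It is manifestly symmetric and contains only first derivatives
of the tetrad. The tensor $t_{\mu\nu}=t_{ab}e^a_\mu e^b_\nu$ is generally
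covariant and is unchanged by constant Lorentz transformations.

If $v=d\ln f$, the left side of Eq.~(\ref{master}) equals $f^{-1}\Div(fS)$, and
$f^2F_{ab}=\nabla^c(f^2A_{abc})$. The conserved tensor $\Div(fS)$ is then
symmetric if and only if $F=0$. We are thus led to the gauge condition
\begin{equation}
v=d\ln f,\qquad \nabla^c\bigl(f^2A_{abc}\bigr)=0,
\label{gauge}
\end{equation}
under which
\begin{equation}
8\pi f\,(T_{ab}+t_{ab})=(\Div fS)_{ab},\qquad
\nabla_\mu\bigl[f\,(T^\mu{}_a+t^\mu{}_a)\bigr]=0 .
\label{law}
\end{equation}
In the last equation $a$ is a label, as in Eq.~(\ref{cons}). For a coordinate
frame one would have $\nabla_\mu e_a^\mu=\partial_a\ln\sqrt{-g}$, so $f$ is the
counterpart of the extra factor $\sqrt{-g}$ of Landau and Lifshitz.

Equation~(\ref{gauge}) has ten components, whereas the unknowns are six Lorentz
parameters and $f$. Nevertheless, it can be solved for every metric.

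\medskip
\noindent\textbf{Theorem 1.} \emph{Let $\Sigma$ be a smooth spacelike Cauchy
surface with future unit normal $n$. Any tetrad along $\Sigma$ and any positive
function $f$ on $\Sigma$ extend to a neighbourhood of $\Sigma$ so that
Eq.~(\ref{gauge}) holds. The extension can be chosen with $n^cA_{abc}=0$ on
$\Sigma$, and it is then unique near $\Sigma$. In this frame the symmetric tensor
(\ref{GEMT}) satisfies the conservation law (\ref{law}).}
\medskip

\noindent\emph{Proof.} Put $E_{ab}=\nabla_av_b-\nabla_bv_a$. We solve the six
equations $E+3F=0$ and then show that $E$ and $F$ vanish separately.

The antisymmetric part of Eq.~(\ref{Ric}), with
$2\omega_{[ab]c}=3A_{abc}-\omega_{cab}$, gives
$\partial^c\omega_{cab}=3\partial^cA_{abc}+E_{ab}$. Comparison of
Eqs.~(\ref{div}) and (\ref{dA}) gives
$\nabla^cA_{abc}=\partial^cA_{abc}+A_{abc}v^c+\omega_{[a}{}^{cd}A_{b]cd}$.
Therefore
\begin{equation}
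E_{ab}+3F_{ab}
=\partial^c\omega_{cab}+9A_{abc}v^c+3\omega_{[a}{}^{cd}A_{b]cd}.
\label{wave}
\end{equation}
Extend the given tetrad by parallel transport along the normal geodesics, and
call the result $\bar e_a$. Write $e_b=\bar e_a\Lambda^a{}_b$ with
$\Lambda=\exp\lambda$ and $\lambda_{ab}=-\lambda_{ba}$. In matrix notation,
$\omega_\mu=\Lambda^{-1}\partial_\mu\Lambda+\Lambda^{-1}\bar\omega_\mu\Lambda$.
The second derivatives of $\lambda$ enter Eq.~(\ref{wave}) only as $\Box\lambda$
multiplied by the differential of the exponential map, which is invertible for
small $\lambda$. Hence $E+3F=0$ is a semilinear wave system,
\begin{equation}
\Box\lambda_{ab}=N_{ab}(x,\lambda,\partial\lambda),
\label{semi}
\end{equation}
with a smooth function $N$.

On $\Sigma$ we have $\lambda=0$, and the remaining Cauchy datum is
$X_{ab}=n^\mu\partial_\mu\lambda_{ab}=n^c\omega_{cab}$. We have
$\omega_{cab}=-n_cX_{ab}+\cdots$, where the dots stand for terms fixed by the
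tetrad along $\Sigma$. It follows that
\begin{equation}
v_b=-n^aX_{ab}+\cdots,\qquad 3n^cA_{abc}=X^{\parallel}_{ab}+\cdots,
\end{equation}
where $X^\parallel$ is the projection of $X$ onto $\Sigma$. There is therefore
exactly one $X$ for which
\begin{equation}
v|_{T\Sigma}=d\ln f,\qquad n^cA_{abc}=0\qquad\text{on }\Sigma .
\label{data}
\end{equation}
A semilinear wave system with smooth data has a unique smooth solution near a
spacelike hypersurface \cite{Ringstrom}. We take the solution of
Eq.~(\ref{semi}) on a neighbourhood $\mathcal U$ for which $\Sigma$ is a Cauchy
surface.

Next we show that $E=0$ on $\Sigma$. Its tangential part vanishes by the first
condition in Eq.~(\ref{data}). In coordinates with $\Sigma=\{t=0\}$, the second
condition reads $A^{t\mu\nu}=0$ on $\Sigma$. Since $A^{t\mu t}$ vanishes
identically, the expression
\begin{equation}
F^{t\mu}=\frac{1}{\sqrt{-g}}\,\partial_\nu\bigl(\sqrt{-g}\,A^{t\mu\nu}\bigr)
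+2A^{t\mu\nu}v_\nu
\end{equation}
contains only tangential derivatives, and it vanishes on $\Sigma$. Hence
$n^aE_{ab}=-3n^aF_{ab}=0$ there as well.

Finally, $\nabla^b\nabla^cA_{abc}=0$ implies
$\nabla^bF_{ab}=A_{abc}E^{bc}-2v^bF_{ab}$. With $F=-E/3$ and $E=dv$, we obtain
\begin{equation}
\nabla_{[a}E_{bc]}=0,\qquad
\nabla^bE_{ab}=-3A_{abc}E^{bc}-2v^bE_{ab}.
\end{equation}
These are Maxwell's equations with a source that is linear in $E$ and contains no
derivative of $E$. The divergence of the Maxwell stress tensor of $E$ is thus
locally bounded by a multiple of its energy density. The energy estimate and
Gr\"onwall's inequality give $E=0$ on $\mathcal U$, and so $F=0$.

The form $v$ is now closed on $\mathcal U\cong\mathbb R\times\Sigma$, and its
pullback to $\Sigma$ is $d\ln f$. Hence $f$ has a unique positive extension with
$v=d\ln f$, and Eq.~(\ref{gauge}) holds. Conversely, any extension with the
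stated properties solves Eq.~(\ref{semi}) near $\Sigma$ with the same data. This
proves uniqueness. \hfill$\square$
\medskip

Next, we ask whether a better choice of formula could make a gauge condition
unnecessary. By a \emph{local tetrad tensor} we mean a set $\tau_{ab}$ of smooth
functions of $e_a^\mu$ and finitely many of its derivatives, defined near the
trivial tetrad $\delta_a^\mu$. They are to be scalars under coordinate
transformations and components of a tensor under constant proper Lorentz
transformations. We do not restrict the differential order or assume polynomial
dependence. The tensor $\tau$ represents the total energy-momentum, with $T$
expressed as $G/8\pi$ and any local weight included.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let
$e_a^\mu(\epsilon)=\delta_a^\mu+\epsilon u_a^\mu+O(\epsilon^2)$ be a smooth
family of tetrads on an open subset of $\mathbb R^4$, with metrics $g(\epsilon)$.
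These may be vacuum metrics. Suppose that a local tetrad tensor $\tau$ is
symmetric and conserved for all tetrads of $g(\epsilon)$ near $e(\epsilon)$. Then
\begin{equation}
\tau_{ab}[e(\epsilon)]=\epsilon^2\,\partial_\mu C^\mu{}_{ab}+O(\epsilon^3),
\label{nogo}
\end{equation}
where $C$ is a quadratic form, with constant coefficients, in $u$ and its
derivatives.}
\medskip

\noindent\emph{Proof.} Vary the tetrad by $\delta e_a=\lambda_a{}^be_b$, where
$\lambda_{ab}$ is antisymmetric and has compact support. The metric does not
change. By covariance under constant Lorentz transformations,
\begin{equation}
\delta\tau_{ab}=\lambda_a{}^c\tau_{cb}+\lambda_b{}^c\tau_{ac}+D_{ab}(\lambda),
\end{equation}
where $D$ is a linear differential operator in which every term contains a
derivative of $\lambda$. Since $\tau$ stays symmetric, $D_{ab}=D_{ba}$. The
variation of the current $J_a^\mu=\tau_a{}^be_b^\mu$ is
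\begin{equation}
\delta J_a^\mu=\lambda_a{}^c\tau_c{}^be_b^\mu+D_a{}^b(\lambda)\,e_b^\mu .
\end{equation}
It has compact support and satisfies $\partial_\mu(\sqrt{-g}\,\delta J_a^\mu)=0$.
We multiply this equation by $\Omega^a{}_\nu x^\nu$, where $\Omega_{ab}$ is
constant and antisymmetric and the indices of $\Omega$ are converted with
$\delta_a^\mu$. Integrating by parts and using $\Omega^{ab}D_{ab}=0$, we obtain
\begin{equation}
\int d^4x\sqrt{-g}\;\Omega^a{}_\mu\lambda_a{}^c\tau_c{}^be_b^\mu
=-\int d^4x\sqrt{-g}\;\Omega^a{}_\mu D_a{}^b(\lambda)
\,(e_b^\mu-\delta_b^\mu).
\label{key}
\end{equation}

A symmetric matrix $\sigma$ can be recovered linearly from the numbers
$\Omega^{ab}\lambda_a{}^c\sigma_{cb}$. Indeed, take $\Omega=\xi\wedge\zeta$ and
$\lambda=\xi\wedge\chi$, where $\xi,\zeta,\chi$ belong to an orthonormal basis
and $\zeta,\chi\ne\xi$. For $\zeta\neq\chi$ we get the off-diagonal entries of
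$\sigma$. For $\zeta=\chi$ we get the sums of two diagonal entries of
$\sigma^a{}_b$, and these determine the diagonal.

We now expand $\tau=\sum\epsilon^m\tau^{(m)}$ and $D=\sum\epsilon^mD^{(m)}$. At
order $\epsilon^0$ the right side of Eq.~(\ref{key}) vanishes, so
$\tau^{(0)}=0$. Conservation at $\epsilon=0$ then gives
$\partial^bD^{(0)}_{ab}(\lambda)=0$.

The operator $D^{(0)}$ has constant coefficients and is Lorentz covariant. Its
symbol at a timelike covector $k$ therefore commutes with the rotations that fix
$k$, and it maps two-forms to symmetric tensors orthogonal to $k$. Two-forms
consist of two representations of spin 1, whereas those symmetric tensors have
spins 2 and 0. By Schur's lemma the symbol vanishes for timelike $k$. Since it is
a polynomial in $k$, we have $D^{(0)}=0$.

The right side of Eq.~(\ref{key}) is thus $O(\epsilon^2)$, and so
$\tau^{(1)}=0$. At order $\epsilon^2$ we are left with
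\begin{equation}
\int d^4x\;\Omega^{ab}\lambda_a{}^c\tau^{(2)}_{cb}
=-\int d^4x\;\Omega^a{}_\mu D^{(1)}{}_a{}^b(\lambda)\,u_b^\mu .
\end{equation}
The coefficients of $D^{(1)}$ are constant linear combinations of $u$ and its
derivatives, and every term contains a derivative of $\lambda$. After integration
by parts, the right side is the integral of $\lambda$ times a divergence of terms
quadratic in $u$. As $\lambda$ and $\Omega$ are arbitrary, Eq.~(\ref{nogo})
follows. \hfill$\square$
\medskip

The mass of a weak source is of order $\epsilon$, and Eq.~(\ref{nogo}) has no
term of this order. For a periodic wave, the term of order $\epsilon^2$ averages
to zero. Such a tensor therefore describes neither matter nor radiation. In
particular, M{\o}ller's current has no local symmetrization that preserves its
charges. The symmetrized tensor of Ref.~\cite{Shimizu} has the nonzero
linearization $(R_{ab}+\partial_{(a}v_{b)})/8\pi$ by Eq.~(\ref{dw}), so it cannot
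be conserved in all frames.

The remaining possibility is to keep the frame arbitrary and give up locality.
For an antisymmetric array $\beta_{ab}$, we introduce a superpotential of
Belinfante's form \cite{Belinfante},
\begin{equation}
B_{abc}=\partial_c\beta_{ab}-\partial_b\beta_{ac}-\partial_a\beta_{bc},
\qquad
8\pi f\,(T_{ab}+\tilde t_{ab})\equiv\bigl(\Div f(U+B)\bigr)_{ab}.
\label{tilde}
\end{equation}

\noindent\textbf{Theorem 3.} \emph{On a globally hyperbolic space-time, take any
global tetrad, any positive function $f$ (for instance $f=1$), and a smooth
spacelike Cauchy surface $\Sigma$. There is a unique smooth $\beta$ on the whole
space-time, with zero Cauchy data on $\Sigma$, for which $\tilde t_{ab}$ is
symmetric. The tensor $f(T+\tilde t)$ is conserved, and on $\Sigma$ its normal
component $f(T_{ab}+\tilde t_{ab})n^b$ equals $(\Div fU)_{ab}n^b/8\pi$.}
\medskip

\noindent\emph{Proof.} We have $B_{abc}=-B_{acb}$, so the tensor is conserved for
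every $\beta$. Moreover $B_{[ab]c}=\partial_c\beta_{ab}$. By Eq.~(\ref{div}), the
condition $\tilde t_{[ab]}=0$ takes the form
\begin{equation}
\Box\beta_{ab}+L_{ab}{}^{cdp}\,\partial_c\beta_{dp}
=-f^{-1}(\Div fU)_{[ab]},
\end{equation}
where $L$ is linear in $\omega$ and $d\ln f$. On a globally hyperbolic
space-time, a linear wave system with smooth coefficients, source, and Cauchy
data has a unique global smooth solution \cite{Ringstrom,BGP}. Finally, every
superpotential satisfies
\begin{equation}
(\Div X)_{ab}\,n^b
=\operatorname{div}_\Sigma\bigl(n^bX_{ab}{}^c\,e_c\bigr),
\label{normal}
\end{equation}
where $\operatorname{div}_\Sigma$ is the intrinsic divergence on $\Sigma$. Since
$B=0$ on $\Sigma$, it does not contribute to the normal component.
\hfill$\square$

\section{Gravitational energy}

We first consider the energy and momentum on the initial surface. In Theorem 1 we
have $n^bA_{abc}=0$ on $\Sigma$, so $S$ can be replaced by $U$ in
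Eq.~(\ref{normal}). Choose $e_0=n$ on $\Sigma$, and put
\begin{equation}
K_{ij}=\omega_{ij0},\qquad K=K_{ii},\qquad
q_i=\omega_{jji}=\operatorname{div}_\Sigma e_i .
\end{equation}
Then $v_0=K$ and $v_i=q_i-\omega_{00i}$, so that $U_{00i}=-q_i$ and
$U_{j0i}=K_{ij}-K\delta_{ij}$. Equations~(\ref{law}) and (\ref{normal}) give
\begin{align}
8\pi f\,(T_{00}+t_{00})&=-\operatorname{div}_\Sigma(f\,q_i\,e_i),
\label{en}\\
8\pi f\,(T_{j0}+t_{j0})
&=\operatorname{div}_\Sigma\bigl[f\,(K_{ij}-K\delta_{ij})\,e_i\bigr].
\label{mom}
\end{align}
By Theorem 3 the same equations hold for $\tilde t$. The next two results
therefore apply to both tensors.

Let $\Sigma$ be complete and asymptotically flat, with one end and with metric
$\delta_{ij}+h_{ij}$ there. We assume that $h_{ij}$, $e_i-\partial/\partial x^i$,
and $f-1$ are $O(r^{-\gamma})$ with $\gamma>1/2$, and that their first
derivatives and $K_{ij}$ are $O(r^{-1-\gamma})$. We also assume that $T_{a0}$ is
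integrable. The triad has the form
$e_i=(\delta_{ij}-\tfrac12h_{ij}-\lambda_{ij})\,\partial/\partial x^j
+O(r^{-2\gamma})$ with antisymmetric $\lambda_{ij}$. With commas denoting
coordinate derivatives, we find
\begin{equation}
-q_i=\tfrac12(h_{ij,j}-h_{jj,i})+\lambda_{ij,j}+O(r^{-1-2\gamma}).
\end{equation}
The term $\lambda_{ij,j}$ is a curl and has no flux through a closed surface.
Hence the charges $P^a=\int_\Sigma f\,(T^{a0}+t^{a0})\,dV$ are
\begin{equation}
P^0=\frac1{16\pi}\oint_\infty(h_{ij,j}-h_{jj,i})\,dS_i,\qquad
P^j=-\frac1{8\pi}\oint_\infty(K_{ij}-K\delta_{ij})\,dS_i .
\end{equation}
These are the ADM energy and momentum, with the convention
$K_{ij}=g(\nabla_{e_i}n,e_j)$. By conservation, the same flux passes through
every Cauchy surface in the domain of the tensor that agrees with $\Sigma$
outside a compact set.

The freedom in the initial data can be used to make the energy density
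non-negative. Suppose that $K=0$ and that the triad satisfies Nester's condition
\cite{Nester89},
\begin{equation}
q_i=-\partial_i\ln f,\qquad\omega_{[ijk]}=0\qquad\text{on }\Sigma .
\label{triad}
\end{equation}
Every nowhere vanishing solution $\psi$ of the three-dimensional Dirac equation
gives such a triad, with $f=|\psi|^2$ \cite{DMH}. For a conformally flat metric
$\phi^4\delta_{ij}$, one can take $e_i=\phi^{-2}\partial/\partial x^i$ and
$f=\phi^{-4}$.

The second condition in Eq.~(\ref{triad}) implies
$\omega_{ijk}\omega_{jik}=\tfrac12\omega_{ijk}\omega_{ijk}$. The
three-dimensional form of Eq.~(\ref{Scal}) and the Gauss equation then give
\begin{equation}
-2\operatorname{div}_\Sigma(q_ie_i)+q_iq_i-\tfrac12\omega_{ijk}\omega_{ijk}
=R_\Sigma=16\pi T_{00}+K_{ij}K_{ij}.
\end{equation}
We insert this in Eq.~(\ref{en}) and use the Codazzi equation in
Eq.~(\ref{mom}). The result is
\begin{equation}
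8\pi t_{00}=\tfrac12K_{ij}K_{ij}+\tfrac14\omega_{ijk}\omega_{ijk}
+\tfrac12q_iq_i,\qquad
8\pi t_{j0}=K_{ik}\omega_{ikj}-K_{ij}q_i .
\end{equation}
For a unit vector $m_j$ we have $8\pi t_{j0}m_j=K_{ik}Z_{ik}$, where
$Z_{ik}=\omega_{ikj}m_j-q_im_k$. The two terms of $Z$ are orthogonal, and the
antisymmetry of $\omega$ gives
$Z_{ik}Z_{ik}\le\tfrac12\omega_{ijk}\omega_{ijk}+q_iq_i$. Since
$K_{ik}Z_{ik}\le\tfrac12K_{ik}K_{ik}+\tfrac12Z_{ik}Z_{ik}$, it follows that
\begin{equation}
t_{00}\ \ge\ \sqrt{t_{j0}t_{j0}}\qquad\text{at every point of }\Sigma .
\label{pos}
\end{equation}
Non-negative densities of this kind are known from the proofs of the positive
energy theorem \cite{Witten,Nester89,NT}. The new point is that such a density is
the initial value of a symmetric conserved tensor.

We turn to two exact solutions. The first is the plane gravitational wave
\begin{equation}
ds^2=-dt^2+dz^2+L^2\bigl(e^{2b}dx^2+e^{-2b}dy^2\bigr),
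\end{equation}
where $L$ and $b$ depend on $t-z$ and the vacuum equation is $L''=-b'^2L$. Put
$k=dt-dz$. For the diagonal tetrad, the independent nonzero coefficients are
$\omega_{11c}=(L'/L+b')k_c$ and $\omega_{22c}=(L'/L-b')k_c$. Thus $A=0$, and
Eq.~(\ref{gauge}) holds with $f=L^2$ wherever $L>0$. Equation~(\ref{GEMT}) gives
\begin{equation}
8\pi t_{ab}=\Bigl(2b'^2-6\frac{L'^2}{L^2}\Bigr)k_ak_b .
\end{equation}
For a weak wave $2b=\epsilon\cos\kappa(t-z)$ with $L(0)=1$ and $L'(0)=0$, we have
$L'=O(\epsilon^2)$ on bounded intervals. Hence
\begin{equation}
t_{ab}=\frac{(\kappa\epsilon)^2}{16\pi}\sin^2\!\kappa(t-z)\;k_ak_b
+O(\epsilon^4).
\end{equation}
The mean energy density and flux are both $(\kappa\epsilon)^2/32\pi$, in
agreement with Isaacson's result \cite{Isaacson}. At this order the density is
non-negative and equals the flux at each point. The density found in
Ref.~\cite{Shimizu} has the same mean but changes sign.

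The second solution is the flat or closed FLRW universe, with scale factor
$a(t)$, Hubble rate $H=\dot a/a$, and curvature $\mathsf k=0$ or $1$. Take
$e_0=\partial_t$ and $e_i=\sigma_i/a$, where $\sigma_i$ is a Cartesian frame on
$\mathbb R^3$ or a left-invariant orthonormal frame on the unit three-sphere.
Then $\omega_{ij0}=H\delta_{ij}$ and
$\omega_{ijk}=\pm\mathsf k\,\varepsilon_{ijk}/a$. We have $v=d\ln a^3$, and the
dual of $a^6A$ is a function of $t$ times $dt$, which is closed. Thus
Eq.~(\ref{gauge}) holds at all times with $f=a^3$, and Eq.~(\ref{GEMT}) gives
\begin{equation}
t_{00}=-\frac{3}{8\pi}\Bigl(H^2+\frac{\mathsf k}{a^2}\Bigr)=-T_{00}.
\end{equation}
The cancellation of gravitational and matter energy found in
Refs.~\cite{Hermida,Shimizu} therefore holds for this tensor too.

\section{Conclusions}

We have obtained a generally covariant GEMT, Eq.~(\ref{GEMT}), that is symmetric
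and quadratic in the first derivatives of the tetrad. It obeys the exact
conservation law (\ref{law}) in frames that exist near any Cauchy surface, and
its charges are the ADM four-momentum. A restriction on the frame cannot be
avoided by any local formula with a correct weak-field limit, even in vacuum. It
can be avoided globally by the nonlocal tensor (\ref{tilde}).

Several ingredients come from earlier work. The weight $f$ follows the idea of
Landau and Lifshitz \cite{LL}. Axial additions to M{\o}ller's superpotential
occur in new general relativity \cite{HS}, where they change the field equations;
here Einstein's equation is unchanged. The gauge (\ref{gauge}) is a deformation
of Nester's four-dimensional special orthonormal frames \cite{Nester92}, whose
hyperbolicity in vacuum was shown in Ref.~\cite{ERW}. Nester's condition has
$\nabla^cA_{abc}=0$ in place of our second equation, and by Eq.~(\ref{master}) it
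would leave the antisymmetric term $-6A_{abc}v^c$. The idea of obtaining symmetry
from a choice of frame appears in Ref.~\cite{Hermida}, for a different current
and without an existence theorem. The no-go results of Refs.~\cite{Curiel,HBL}
concern tensors built from the metric alone, whereas Theorem 2 allows arbitrary
dependence on the frame.

The results have definite limits. Both tensors depend on a choice of frame and
weight; for Eq.~(\ref{GEMT}), the choice is made on $\Sigma$ only. Theorem 1 is
local in time, and we have not determined when its frames exist for all time. The
inequality (\ref{pos}) is proved only on a maximal initial slice that admits
Nester's triad. Finally, symmetry does not by itself give an exact conservation
law for angular momentum, because the tetrad is not a coordinate frame.

\end{document}
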